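# Random Beamforming over Quasi-Static Channels: A Short Proof of the Deterministic Equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couillet, Hoydis and Debbah obtained a deterministic equivalent for the spectrum of $\sum_k H_kW_kP_kW_k^*H_k^*$, where the $W_k$ are independent Haar isometries. We give a short proof of their theorem, including the statements on uniqueness, analyticity and the fixed-point algorithm. On a logarithmic scale, the fundamental equations define a strict contraction. Two identities, obtained by differentiating the invariance of the Haar measure, show that the mean resolvent provides an almost fixed point of this contraction. The only result used from random matrix theory is concentration of measure on the unitary group. The argument gives a finite-dimensional error bound and also covers square precoders with arbitrary power loading.

## I. Introduction

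This article concerns the multi-user channel

$$y=\sum_{k=1}^K H_kW_kP_k^{1/2}x_k+n, \tag{1}$$

in which

1. the channel matrices $H_k\in\mathbb C^{N\times N_k}$ are deterministic, or random and independent of the precoders, and we set $R_k=H_kH_k^*$;
2. the precoder $W_k$ consists of the first $n_k$ columns of $U_k$, where $1\le n_k\le N_k$ and $U_1,\dots,U_K$ are independent Haar unitary matrices of sizes $N_1,\dots,N_K$;
3. the power matrices $P_k\in\mathbb C^{n_k\times n_k}$ are deterministic, Hermitian and nonnegative definite;
4. the vectors $x_k\sim\mathcal{CN}(0,I_{n_k})$ and $n\sim\mathcal{CN}(0,\sigma^2I_N)$ are independent.

Put $c_k=n_k/N_k$ and $\bar c_k=N_k/N$. The performance of the channel is governed by the matrix

$$B_N=\sum_{k=1}^K H_kW_kP_kW_k^*H_k^* \tag{2}$$

and its empirical spectral distribution $F_N$. The central result of [1], Theorem 7 there, approximates $F_N$ by a deterministic distribution $\bar F_N$. It requires neither that the $R_k$ commute nor that any spectrum converge. Our aim is a simpler proof of this theorem.

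### A. Earlier proofs

The proof in [1] removes one column of a precoder at a time and applies the trace lemma of [2]. Fourth-moment estimates are then carried through several families of auxiliary variables. Uniqueness comes from the standard interference functions of [3]. Stability needs a separate argument, which works for large $|z|$ and is followed by analytic continuation. The proof requires $\limsup c_k<1$, and square precoders with general power loading are left open there.

Speicher and Vargas [4] recovered the equations through free probability, in terms of the $R$-transforms of the $P_k$. Their derivation allows square precoders. It rests on asymptotic freeness with amalgamation for rectangular matrices and on operator-valued cumulants. Vargas [5] computes the resulting distribution with a different iteration, based on linearization and operator-valued subordination. General quantitative comparisons between Haar matrices and their free limits are given in [6].

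For the simpler model $A+UBU^*$, Pastur and Vasilchuk [7] derived the limiting equations by differentiating the invariance of the Haar measure. Kargin [8] combined this with concentration of measure and chose ratios of expected traces as approximate solutions. Step 2 of our proof and the choice of variables in Step 3 adapt these ideas. The possibility of an integration-by-parts proof is also mentioned in [1].

### B. Contributions

We work at a fixed real $z<0$ and measure all errors *multiplicatively*, in the order of nonnegative definite matrices. One contraction inequality then gives existence, uniqueness, stability and convergence of the iteration, for every $z<0$. Multiplicative errors pass unchanged through inverses and positive traces, so each of the remaining comparisons takes one line. No column is removed, no higher moment is estimated, and no free probability is used.

Several ingredients of the deterministic part have precedents. The logarithmic metric is Thompson's [9]. Louart and Couillet [10] proved that weighted resolvent traces contract in a closely related semi-metric and used this for robust covariance estimation. The two monotonicity properties in Step 1, the enlargement of the model in Step 4, and the use of Vitali's theorem for the inner iteration appear in [1]. We reprove everything we need from these works. Our contribution is the multiplicative comparison of Step 3, which joins the Haar identities directly to the contraction, and the short complete proof that results.

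Section II states the results and Section III concludes. The proofs are in the appendices.

**Notations.** The star denotes the conjugate transpose, or complex conjugation for scalars. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $A\preceq A'$ if $A'-A$ is nonnegative definite, and $A+s$ for $A+sI$. The Stieltjes transform of a finite measure $\mu$ is $\int(\lambda-z)^{-1}\mu(d\lambda)$. The notation $F_N-\bar F_N\Rightarrow0$ means that $\int f\,d(F_N-\bar F_N)\to0$ for every bounded continuous $f$.

## II. Main results

The asymptotic statements use the following assumptions.

**A1.** $K$ is fixed and $0<\liminf_N\bar c_k\le\limsup_N\bar c_k<\infty$ for all $k$.

**A2.** For all $k$, $\sup_N\|P_k\|<\infty$ and, almost surely, $\sup_N\|R_k\|<\infty$.

### A. Fundamental equations and spectral approximation

The fundamental equations are, for $k=1,\dots,K$,

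$$\begin{aligned}
\bar e_k&=\frac1N\operatorname{tr}P_k\big(e_kP_k+[\bar c_k-e_k\bar e_k]I_{n_k}\big)^{-1},\\
e_k&=\frac1N\operatorname{tr}R_k\Big(\sum_{i=1}^K\bar e_iR_i-zI_N\Big)^{-1}.
\end{aligned}\tag{3}$$

The associated algorithm starts from $e_k^{(0)}=0$ and computes, for $j=0,1,\dots$,

$$\begin{aligned}
\bar e_k^{(j,0)}&=0,\qquad
\bar e_k^{(j,l+1)}=\frac1N\operatorname{tr}P_k\big(e_k^{(j)}P_k+[\bar c_k-e_k^{(j)}\bar e_k^{(j,l)}]I_{n_k}\big)^{-1},\\
\bar e_k^{(j)}&=\lim_{l\to\infty}\bar e_k^{(j,l)},\qquad
e_k^{(j+1)}=\frac1N\operatorname{tr}R_k\Big(\sum_{i=1}^K\bar e_i^{(j)}R_i-zI_N\Big)^{-1}.
\end{aligned}\tag{4}$$

Let $c=\max_kc_k$ and $\mathcal D=\{x+\mathrm iy:\ x<0,\ |y|\le|x|(1-c)/c\}$.

**Theorem 1 (Deterministic equivalent).** *The following statements hold for the model (1).*

*(a) For every $z<0$, the system (3) has exactly one solution such that $e_k,\bar e_k\ge0$ and $e_k\bar e_k<c_k\bar c_k$ for all $k$.*

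*(b) This solution has a unique holomorphic extension to $\mathbb C\setminus\mathbb R_+$, which satisfies (3) on that whole domain. Each $e_k$ is the Stieltjes transform of a finite measure on $\mathbb R_+$, and*

$$\bar m_N(z)=\frac1N\operatorname{tr}\Big(\sum_{k=1}^K\bar e_k(z)R_k-zI_N\Big)^{-1}$$

*is the Stieltjes transform of a probability distribution $\bar F_N$ on $\mathbb R_+$.*

*(c) For every $z\in\mathcal D$, the algorithm (4) is well defined, and $(e_k^{(j)},\bar e_k^{(j)})\to(e_k(z),\bar e_k(z))$.*

*(d) Under A1 and A2, $F_N-\bar F_N\Rightarrow0$ almost surely.*

*Proof.* Parts (a), (b) and (d) are proved in Appendix A, and part (c) in Appendix B.

**Remark 1.** Theorem 1 contains [1, Theorem 7], and hence [1, Theorem 1]. As there, uniqueness at non-real $z$ refers to holomorphic solutions that obey the constraint in (a) on the negative axis. We do not assume $\limsup c_k<1$.

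**Remark 2.** When $c_k=1$, the first equation in (3) can have the additional root $\bar e_k=\bar c_k/e_k$, as observed in [1]. The algorithm avoids it when run in the order (4), with the inner loop applied first to $e_k^{(0)}=0$.

The proof goes through the following finite-dimensional estimate.

**Theorem 2 (Mean resolvent).** *Let the $H_k$ be deterministic, with $\|R_k\|,\|P_k\|\le L$ for all $k$. Let $s>0$, $\nu=\min_kN_k$ and $T=(s+\sum_k\bar e_k(-s)R_k)^{-1}$. There is a constant $C$, depending only on $(K,L,s)$, such that for $\nu\ge C$,*

$$\Big(1-\frac C{\sqrt\nu}\Big)T\ \preceq\ \mathbb E\,(B_N+s)^{-1}\ \preceq\ \Big(1+\frac C{\sqrt\nu}\Big)T.$$

*Proof.* See Steps 1–3 of Appendix A.

### B. System performance

Let $I_N=\frac1N\log\det(1+\sigma^{-2}B_N)$ now denote the normalized mutual information. Suppose that $P_k=\operatorname{diag}(p_{k1},\dots,p_{kn_k})$, and let $h_{kl}$ be the $l$th column of $H_kW_k$. The signal-to-interference-plus-noise ratio of the corresponding stream at the linear MMSE receiver is

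$$\gamma_{kl}=p_{kl}\,h_{kl}^*\big(B_N-p_{kl}h_{kl}h_{kl}^*+\sigma^2\big)^{-1}h_{kl}.$$

**Theorem 3 (Mutual information and SINR).** *Assume A1 and A2, with deterministic $H_k$. Evaluate $e_k,\bar e_k$ at $z=-\sigma^2$, put $d_k=\bar c_k-e_k\bar e_k$, and define $\bar\gamma_{kl}=p_{kl}e_k/d_k$ and*

$$\bar I_N=\frac1N\log\det\Big(1+\frac1{\sigma^2}\sum_k\bar e_kR_k\Big)+\sum_k\Big[\frac1N\log\det(d_k+e_kP_k)+(1-c_k)\bar c_k\log d_k-\bar c_k\log\bar c_k\Big].$$

*Then $|I_N-\bar I_N|$ and $\max_{k,l}|\gamma_{kl}-\bar\gamma_{kl}|$ tend to zero almost surely and in mean.*

*Proof.* See Appendix C.

This recovers Theorems 3 and 5 of [1]. Corollary 1 of [1], on the sum-rate, follows by summing over the streams. The fading-channel results of [1] combine its Theorem 7 with a separate theorem on matrices with independent columns, and we do not revisit that deduction.

## III. Conclusions

The deterministic equivalent for Haar-precoded channels follows from one contraction inequality, two invariance identities and concentration of measure. Since nothing is divided by $1-c_k$ in the main argument, square precoders need no separate treatment. The contraction also shows that, for real $z<0$, the outer loop of the algorithm converges geometrically.

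## Appendix A. Spectral approximation of $B_N$

### A. Sketch of the proof

Step 1 rewrites (3) as $u=\Phi(u)$, where $\Phi$ is a contraction. Step 2 derives two exact identities for the resolvent. Step 3 uses them to construct a vector $v$ with $\Phi(v)$ close to $v$, which must therefore be close to $u$. Step 4 obtains the analytic statements by enlarging the model, and Step 5 gives almost sure convergence.

### B. Complete proof

Until the end of Step 5, the $H_k$ are deterministic and $\|R_k\|,\|P_k\|\le L$. A user with $H_k=0$ has $e_k=0$ and $\bar e_k=\operatorname{tr}P_k/N_k$ and affects nothing else, so we discard such users.

Pad $P_k$ with zeros to size $N_k$ and put $X_k=U_kP_kU_k^*$. Then $B_N=\sum_kH_kX_kH_k^*$ and $\|B_N\|\le\Lambda:=KL^2$. Let $\tau$ denote the trace of a square matrix divided by its size. Fix $s=-z>0$ and set

$$\kappa=\frac{\Lambda}{\Lambda+s}<1,\qquad T[t]=\Big(s+\sum_it_iR_i\Big)^{-1}.$$

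In the variables $u_k=e_k/\bar c_k$ and $t_k=\bar e_k$, the constraint in (a) is $u_kt_k<c_k$, and (3) becomes

$$t_k=\tau\big[P_k(1+u_kP_k-u_kt_k)^{-1}\big],\qquad u_k=\tau\big(H_k^*T[t]H_k\big).\tag{5}$$

For nonnegative numbers or nonnegative definite matrices, write

$$A\sim_\varepsilon A'\quad\text{if}\quad\exp(-\varepsilon)A'\preceq A\preceq\exp(\varepsilon)A'.$$

This relation is symmetric. It is preserved by sums, by inversion of positive definite matrices, and by the maps $A\mapsto\operatorname{tr}(Y^*AY)$. The errors $\varepsilon$ add along chains of comparisons, and in products and quotients of numbers.

**Step 1: The equations define a contraction**

For $v>0$, let $w_k(v)$ be the unique real $w$ such that $P_k+w\succ0$ and $\tau(P_k+w)^{-1}=v$. It exists and decreases with $v$, because this trace decreases from $\infty$ to $0$ on $(-\lambda_{\min}(P_k),\infty)$. With $G=(P_k+w_k(v))^{-1}$, define

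$$r_k(v)=\frac1v-w_k(v)=\frac{\tau(P_kG)}{\tau G}.\tag{6}$$

The second expression gives $r_k\ge0$. Jensen's inequality $v\ge1/(\tau P_k+w_k(v))$ gives $r_k\le\tau P_k\le L$.

This function solves the first equation of (5). More precisely, for $y<1/v$,

$$y=\tau\big[P_k(1+vP_k-vy)^{-1}\big]\iff y=r_k(v).\tag{7}$$

Indeed, with $w=1/v-y>0$, the left equation multiplied by $v$ reads $1-vw=1-w\,\tau(P_k+w)^{-1}$.

Differentiating with respect to $w=w_k(v)$, we find

$$\frac{dr_k}{dw}=\frac{\tau(G^2)}{(\tau G)^2}-1\ge0,\qquad\frac{d(vr_k)}{dw}=-\tau(P_kG^2)\le0.$$

Thus $r_k(v)$ is nonincreasing in $v$ and $vr_k(v)$ is nondecreasing. For $v\le v'$ this gives $r_k(v')\le r_k(v)\le(v'/v)r_k(v')$, so

$$v\sim_\varepsilon v'\ \Longrightarrow\ r_k(v)\sim_\varepsilon r_k(v').\tag{8}$$

Next, $d\log(s+a)/d\log a=a/(s+a)\le\kappa$ for $0<a\le\Lambda$. Apply this to $a=x^*(\sum_it_iR_i)x$, for each unit vector $x$, and invert. For $t,t'\in[0,L]^K$ we obtain

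$$t_i\sim_\varepsilon t_i'\ \text{ for all }i\ \Longrightarrow\ T[t]\sim_{\kappa\varepsilon}T[t'].\tag{9}$$

On $(0,\infty)^K$, consider the complete metric and the map

$$d(v,v')=\max_k|\log v_k-\log v_k'|,\qquad\Phi_k(v)=\tau\big(H_k^*T[r(v)]H_k\big),$$

where $r(v)=(r_k(v_k))_k$. The map $\Phi$ is nondecreasing in each coordinate. By (8) and (9), it is a $\kappa$-contraction. Banach's theorem gives a unique fixed point $u$, and for every $v$,

$$d(v,u)\le\frac{d(v,\Phi(v))}{1-\kappa}.\tag{10}$$

From now on, put

$$t_k=r_k(u_k),\qquad\omega_k=w_k(u_k),\qquad T=T[t],\qquad D_k=(P_k+\omega_k)^{-1}.$$

We have $t_kT^{1/2}R_kT^{1/2}\preceq I-sT\preceq\kappa I$. The matrix $t_kH_k^*TH_k$ has the same nonzero eigenvalues as the left side, so $u_kt_k\le\kappa$. Hence

$$u_k\omega_k=1-u_kt_k\ge1-\kappa>0.\tag{11}$$

By (7), $(u,t)$ solves (5). Moreover, $u_kt_k=\tau(P_kD_k)<c_k$, since $P_kD_k$ has rank at most $n_k$ and eigenvalues in $[0,1)$.

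Conversely, any solution $(u',t')$ satisfying the constraint has $u_k'>0$ and $t_k'<1/u_k'$. Then (7) gives $t'=r(u')$, so $u'$ is a fixed point of $\Phi$. This proves (a).

**Step 2: Two invariance identities**

Define

$$Q=(B_N+s)^{-1},\qquad M_k=U_k^*H_k^*QH_kU_k,\qquad\alpha_k=\tau M_k,\qquad\beta_k=\tau(P_kM_k).$$

Fix $k$, omit it from the notation, and let $Z$ be skew-Hermitian. Replacing $U$ by $\exp(\theta Z)U$ or by $U\exp(\theta Z)$ does not change any expectation. Differentiate $\mathbb EQ$ under the first substitution and $\mathbb EM$ under the second, at $\theta=0$:

$$\mathbb E\big[QH(ZX-XZ)H^*Q\big]=0,\qquad\mathbb E\big[MZ-ZM-M(ZP-PZ)M\big]=0.$$

The second integrand equals $MZ(I-PM)-(I-MP)ZM$. Both identities are complex-linear in $Z$, so they hold for every matrix $Z$.

Take for $Z$ the matrix unit $E_{ab}$. Multiply on the left by $HE_{ba}H^*$ in the first identity and by $E_{ba}$ in the second, and sum over $a,b$. Since $\sum_{a,b}E_{ba}AE_{ab}=(\operatorname{tr}A)I$, we get

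$$\mathbb E[\alpha_k\,H_kX_kH_k^*Q]=\mathbb E[\beta_k\,R_kQ],\qquad\mathbb E[\alpha_k(I-P_kM_k)]=\mathbb E[(1-\beta_k)M_k].\tag{12}$$

**Step 3: The mean resolvent gives an almost fixed point**

Below, $C$ denotes constants depending only on $(K,L,s)$. We assume $\nu\ge C$ and write $\approx$ for $\sim_{C/\sqrt\nu}$. Set

$$\hat u_k=\mathbb E\alpha_k,\qquad\hat t_k=\frac{\mathbb E\beta_k}{\hat u_k}\in[0,L],\qquad\hat\omega_k=\frac1{\hat u_k}-\hat t_k,$$

and introduce the centered variables $\xi_k=\alpha_k/\hat u_k-1$ and $\eta_k=\beta_k/\hat u_k-\hat t_k$.

Divide both identities in (12) by $\hat u_k$. Sum the first over $k$ and use $(B_N+s)Q=I$. This yields

$$\begin{aligned}
\Big(s+\sum_k\hat t_kR_k\Big)\mathbb EQ-I&=\sum_k\mathbb E\big[\xi_kH_kX_kH_k^*Q-\eta_kR_kQ\big],\\
(P_k+\hat\omega_k)\,\mathbb EM_k-I&=\mathbb E\big[\xi_k(I-P_kM_k)+\eta_kM_k\big].
\end{aligned}\tag{13}$$

We show that the right sides are small. The matrices $X_k$, $Q$ and $M_k$ are bounded by $C$ in spectral norm. In that norm they are also $C$-Lipschitz functions of $(U_1,\dots,U_K)$, for the distance in Lemma 1 of Appendix D. For $Q$, this follows from $Q-Q'=Q(B_N'-B_N)Q'$. Furthermore,

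$$\big|\tau(AH_k^*A'H_k)\big|\le\|A\|\,\|A'\|\,\tau(H_k^*H_k),\qquad\hat u_k\ge\frac{\tau(H_k^*H_k)}{s+\Lambda}.$$

The first bound is the Cauchy–Schwarz inequality, and the second follows from $Q\succeq(s+\Lambda)^{-1}I$. Since $\alpha_k=\tau(H_k^*QH_k)$ and $\beta_k=\tau(X_kH_k^*QH_k)$, the factor $\tau(H_k^*H_k)$ cancels on division by $\hat u_k$. Thus $\xi_k$ and $\eta_k$ are $C$-Lipschitz, however small $H_k$ may be.

Lemma 1 now gives $\mathbb E|\xi_k|+\mathbb E|\eta_k|\le C/\sqrt\nu$. Both right sides of (13) therefore have norm at most $C/\sqrt\nu$. By Lemma 2 of Appendix D, $P_k+\hat\omega_k\succ0$ and

$$\mathbb EQ\approx T[\hat t],\qquad\mathbb EM_k\approx\hat D_k:=(P_k+\hat\omega_k)^{-1}.\tag{14}$$

Put $v_k=\tau\hat D_k$, so that $w_k(v_k)=\hat\omega_k$. By (6) and (14),

$$v_k\approx\tau(\mathbb EM_k)=\hat u_k,\qquad r_k(v_k)=\frac{\tau(P_k\hat D_k)}{\tau\hat D_k}\approx\frac{\tau(P_k\mathbb EM_k)}{\tau(\mathbb EM_k)}=\hat t_k.$$

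Consequently,

$$\Phi_k(v)\approx\tau\big(H_k^*T[\hat t]H_k\big)\approx\tau\big(H_k^*(\mathbb EQ)H_k\big)=\hat u_k\approx v_k.$$

By (10), $v_k\approx u_k$. Hence $\hat u_k\approx u_k$ and, by (8), $\hat t_k\approx t_k$. The lower bound (11) then gives $1-\hat u_k\hat t_k\approx1-u_kt_k$, and so $\hat\omega_k\approx\omega_k$. Substituting in (14), we obtain

$$\mathbb EQ\approx T,\qquad\mathbb EM_k\approx D_k.\tag{15}$$

This proves Theorem 2.

**Step 4: Analytic extension**

Keep all the data fixed. Replace $H_k$ and $P_k$ by $I_m\otimes H_k$ and $I_m\otimes P_k$, and take Haar matrices of size $mN_k$. The map $\Phi$ is unchanged, $T$ and $D_k$ become $I_m\otimes T$ and $I_m\otimes D_k$, and $\nu$ becomes $m\nu$. By (15), as $m\to\infty$, the first diagonal blocks of $\mathbb EQ$ and $\mathbb EM_k$ converge to $T(s)$ and $D_k(s)$ for every $s>0$.

By the spectral theorem, each of these blocks is the integral of $(\lambda+s)^{-1}$ against a measure on $[0,\Lambda]$ with values in the nonnegative definite matrices. The measure does not depend on $s$. Its total mass is the identity matrix in the case of $Q$, and has norm at most $L$ in the case of $M_k$. Passing to weakly convergent subsequences of these measures gives

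$$T(s)=\int_{[0,\Lambda]}\frac{\Sigma(d\lambda)}{\lambda+s},\qquad D_k(s)=\int_{[0,\Lambda]}\frac{\Sigma_k(d\lambda)}{\lambda+s},\qquad\Sigma([0,\Lambda])=I.\tag{16}$$

These formulas extend $T$ and $D_k$ holomorphically to $\Omega=\mathbb C\setminus(-\infty,0]$. They show that $\bar m_N(z)=\tau T(-z)$ is the Stieltjes transform of the probability measure $\bar F_N=\tau\Sigma$. Likewise, $e_k(z)=\bar c_k\,\tau D_k(-z)$ is the Stieltjes transform of $\bar c_k\,\tau\Sigma_k$.

The function $u_k=\tau D_k$ is positive for $s>0$, so $\tau\Sigma_k\ne0$ and $u_k$ is non-real for non-real $s$. It therefore has no zero in $\Omega$. Thus $t_k=\tau(P_kD_k)/u_k$ and $\omega_k=1/u_k-t_k$ are holomorphic on $\Omega$. By the identity theorem, the relations

$$\Big(s+\sum_kt_kR_k\Big)T=I,\qquad(P_k+\omega_k)D_k=I,\qquad u_k=\tau(H_k^*TH_k)$$

hold throughout $\Omega$. Since $1+u_kP_k-u_kt_k=u_k(P_k+\omega_k)$, they give (3), including the existence of its inverses. The identity theorem also gives uniqueness of the extension. This proves (b).

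**Step 5: Almost sure convergence**

The function $\tau Q$ is $C$-Lipschitz, and $\liminf\nu/N>0$ by A1. Lemma 1, the Borel–Cantelli lemma and (15) show that, almost surely,

$$\int\frac{d(F_N-\bar F_N)(\lambda)}{\lambda+s}=\tau Q-\tau T\longrightarrow0\qquad\text{for all rational }s>0.$$

Both distributions are supported in $[0,\Lambda]$. The functions $(\lambda+s)^{-1}$ above span a dense subspace of $C[0,\Lambda]$, because a signed measure that annihilates them has zero Stieltjes transform. Hence $F_N-\bar F_N\Rightarrow0$.

If the channels are random, condition on their entire sequence. The precoders keep their law, and A2 provides a finite $L$ for almost every realization. Fubini's theorem completes the proof of (d). ∎

## Appendix B. Convergence of the algorithm

We use the variables of (5), with iterates $u^{(j)}$ and $t^{(j)}$. Given an input $v$, the inner loop for user $k$ is

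$$y_0=0,\qquad y_{l+1}=g(y_l),\qquad g(y)=\tau\big[P_k(1+vP_k-vy)^{-1}\big].$$

### A. Real arguments

For $v=0$, the loop returns $\tau P_k$. Suppose that $v>0$ and $w_k(v)>0$, so that $r_k(v)<1/v$. On $[0,r_k(v)]$, the function $g$ is continuous, nonnegative and nondecreasing. By (7), its only fixed point there is $r_k(v)$. Hence $y_l$ increases to $r_k(v)$.

Since $t_k^{(0)}=\tau P_k\ge t_k$, we have $0<u^{(1)}\le u$ coordinatewise. If $0<u^{(j)}\le u$, then $w_k(u_k^{(j)})\ge\omega_k>0$. It follows that $t^{(j)}=r(u^{(j)})$ and

$$0<u^{(j+1)}=\Phi(u^{(j)})\le\Phi(u)=u.$$

By induction, $d(u^{(j)},u)\le\kappa^{j-1}d(u^{(1)},u)$. Then (8) gives $t^{(j)}\to t$.

### B. Complex arguments

If $c=1$, then $\mathcal D$ is the negative axis and we are done. Let $c<1$. The open convex cone

$$S=\{\zeta\in\mathbb C:\ c\,|\operatorname{Im}\zeta|<2(1-c)\operatorname{Re}\zeta\}$$

contains $-\mathcal D$ and is stable under conjugation and inversion. We use Vitali's theorem in the following form: a locally bounded sequence of holomorphic functions on $S$ that converges on $(0,\infty)$ converges locally uniformly on $S$.

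*Inner loop.* For $v\in S$, put $\rho_l=1-vy_l$. Then $\rho_0=1$ and

$$\rho_{l+1}=\tau\big(1+(v/\rho_l)P_k\big)^{-1}.$$

We claim that $\operatorname{Re}\rho_l\ge1-c$, $|\operatorname{Im}\rho_l|\le c/2$ and $|\rho_l|\le1$. These bounds and $v\in S$ imply $\operatorname{Re}(v/\rho_l)>0$. Then $\rho_{l+1}$ is an average of points in the disc $|\zeta-\frac12|\le\frac12$, of which at least a fraction $1-c$ equal $1$. The claim follows by induction.

As $P_k$ is singular, $w_k(v)>0$ for all $v>0$, and the loop converges for such $v$. By Vitali's theorem, $\rho_l\to\rho$ on $S$, and $y_l$ converges to a holomorphic extension of $r_k$.

This extension takes values in the closure of $S$. To see this, put $w=\rho/v$ and $G=(P_k+w)^{-1}$. The limiting recursion says that $\tau G=v$. Therefore

$$v^*=\tau\big[(P_k+w)GG^*\big]=a+bw,\qquad a=\tau(P_kGG^*)\ge0,\quad b=\tau(GG^*)\ge|v|^2.$$

Hence $r_k(v)=1/v-w=(|v|^{-2}-b^{-1})v^*+a/b$ is a nonnegative combination of $v^*$ and $1$.

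*Outer loop.* Let $s\in S$, and let $t_1',\dots,t_K'$ lie in the closure of $S$. Put $A=s+\sum_it_i'R_i$. For every unit vector $x$, the number $x^*Ax$ lies in $S$ and has real part at least $\operatorname{Re}s$. Thus $\|A^{-1}\|\le1/\operatorname{Re}s$. For $x\ne0$ and $x'=A^{-1}x$, we also have $x^*A^{-1}x=(x'^*Ax')^*\in S$.

Starting from $t_k^{(0)}=\tau P_k$, induction shows that each $u_k^{(j)}$, $j\ge1$, is a holomorphic map from $S$ to $S$, bounded by $L/\operatorname{Re}s$. By the real case and Vitali's theorem, $u_k^{(j)}(s)\to u_k(s)$ on $S$. The limit lies in $S$ by (16). Finally, $t_k^{(j)}\to r_k(u_k(s))$, which equals $t_k(s)$ by the identity theorem. This proves (c). ∎

## Appendix C. Proof of Theorem 3

Put $s=\sigma^2$. In the notation of Appendix A, $\bar I_N=J(s,t,\omega)$, where

$$J(s,t,\omega)=\frac1N\log\det\Big(1+\frac1s\sum_kt_kR_k\Big)+\sum_k\bar c_k\big[\tau\log(P_k+\omega_k)-\log(t_k+\omega_k)\big].$$

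At the solution, $t_k+\omega_k=1/u_k$, so

$$\partial_{t_k}J=\bar c_k\big[\tau(H_k^*TH_k)-u_k\big]=0,\qquad\partial_{\omega_k}J=\bar c_k\big[\tau D_k-u_k\big]=0.$$

Thus $d\bar I_N/ds=\tau T-1/s$. By (11) and $u_k\le L/s$, we have $\omega_k\ge(1-\kappa)s/L$. As the $t_k$ are bounded, $\bar I_N\to0$ when $s\to\infty$. It follows that

$$\bar I_N=\int\log(1+\lambda/s)\,d\bar F_N(\lambda).$$

The same formula with $F_N$ gives $I_N$. Both distributions are supported in $[0,\Lambda]$, so Theorem 1(d) yields $I_N-\bar I_N\to0$ almost surely.

For the SINR, the Sherman–Morrison formula and $\bar\gamma_{kl}=p_{kl}/\omega_k$ give

$$\frac1{1+\gamma_{kl}}=1-p_{kl}(M_k)_{ll},\qquad\frac1{1+\bar\gamma_{kl}}=1-p_{kl}(D_k)_{ll}.$$

Both ratios $\gamma_{kl}$ and $\bar\gamma_{kl}$ are at most $C$, so $|\gamma_{kl}-\bar\gamma_{kl}|\le C|(M_k-D_k)_{ll}|$. Each $(M_k)_{ll}$ is $C$-Lipschitz, and by (15) its mean is within $C/\sqrt\nu$ of $(D_k)_{ll}$. Lemma 1, a union bound over the $O(N)$ streams and the Borel–Cantelli lemma give almost sure convergence of the maximum.

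All these quantities are uniformly bounded, so they also converge in mean. ∎

## Appendix D. Fundamental lemmas

**Lemma 1 (Concentration [11, Corollary 17]).** *Let $U_1,\dots,U_K$ be independent Haar unitary matrices of sizes at least $\nu$. Let $f(U_1,\dots,U_K)$ be real-valued and $\ell$-Lipschitz for the distance $(\sum_k\|U_k-U_k'\|_F^2)^{1/2}$. Then, for $x>0$,*

$$\mathbb P\big(|f-\mathbb Ef|\ge x\big)\le2\exp\Big(-\frac{\nu x^2}{12\ell^2}\Big).$$

*In particular, $\mathbb E|f-\mathbb Ef|\le7\ell/\sqrt\nu$.*

**Lemma 2 (Approximate inverses).** *Let $A$ be Hermitian and $G\succeq0$. If $\|AG-I\|\le\varepsilon\le1/2$, then $A\succ0$ and $G\sim_{2\varepsilon}A^{-1}$.*

*Proof.* The matrix $AG$ is invertible, so $G\succ0$. The Hermitian matrix $G^{1/2}AG^{1/2}$ is similar to $AG$. Its spectrum therefore lies in $[1-\varepsilon,1+\varepsilon]\subset[\exp(-2\varepsilon),\exp(2\varepsilon)]$. Thus $A\sim_{2\varepsilon}G^{-1}$, and we invert. ∎
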